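# The Cube-Root Law of Social Learning without Normality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how fast Bayesian agents learn a real-valued state from prices, or from noisy records of each other's actions. Vives (1993) found that public precision grows like $n^{1/3}$ in a linear–normal market. We show that this law does not depend on normality or linearity. We allow a general prior density, log-concave private signals, any observation noise with finite variance, and a class of non-quadratic payoffs. Public precision after $n$ periods is asymptotic to $(3JI^2\beta^2n)^{1/3}$. Here $I$ and $J$ are the Fisher informations of signals and noise, and $\beta$ is the slope of the full-information action. The public belief is asymptotically normal. If $I$ or $J$ is infinite, learning is strictly faster.

In the linear market, the exponent $1/3$ holds without log-concavity. We also obtain the exact speed of learning when agents with private costs make binary choices in sequence.

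## 1 Introduction

We study the speed of learning in a society whose members act on private signals and observe past behavior with noise. An unknown state determines the right action. Agents combine their own signals with the public record, and their actions then enter that record. As the record improves, agents rely less on their signals, so each new entry reveals less.

Two situations show the problem. In the first, firms buy an input of uncertain value. Each has its own estimate of that value and sees past prices, which reflect both demand and supply shocks. Prices are informative only to the extent that firms act on their estimates. In the second, farmers decide one at a time whether to adopt a new seed. Each has a private reading of its yield and a private cost of switching. A neighbor who sees an adoption cannot tell good news from a low cost.

Vives (1993) solved the first situation when all distributions are normal and payoffs are quadratic. Public precision grows like $n^{1/3}$, whereas it grows like $n$ when signals are observed directly. Vives (1996) argues that slow convergence is a robust feature of smooth, noisy environments. To our knowledge, however, the cube-root rate has been derived only in linear–normal models, where it follows from a deterministic recursion for the precision. This leaves open whether the exponent holds more generally, and what determines the constant.

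Without normality, strategies are nonlinear and depend on the entire public belief. A normal approximation of that belief does not close the model. A mass of order $n^{-1/3}$ far from the mean vanishes in total variation, yet it can affect behavior as much as the rest of the belief. Behavior then determines the information from which the belief is formed.

Theorem 1 resolves the question for log-concave signals. The cube-root law holds if and only if signals and noise have finite Fisher information. Its constant is Vives's, with Fisher informations replacing inverse variances, and the public belief becomes normal. Theorem 2 establishes the exponent in the linear market for signals that need not be log-concave.

The proof compares two bounds. Actions that respond to signals must lower the public mean squared error, which gives an upper bound on that error. But the error can fall only so far, so total responsiveness is limited. This caps the Fisher information in the record and gives a lower bound. The two bounds meet, and their agreement forces the belief to be normal.

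Section 4 shows that normal distributions produce the slowest learning, and that uniform signals change the exponent to $1/2$. Section 5 solves the second situation above.

## 2 Model

### 2.1 Setup

A state $\theta\in\mathbb R$ is drawn once from a density $p$. A unit mass of agents acts in each period $n=0,1,\dots$. Each agent sees the public history $H_n=(y_0,\dots,y_{n-1})$ and a private signal $s=\theta+\varepsilon$, where $\varepsilon$ has density $f$. An agent who chooses $a\in\mathbb R$ earns

$$u(a,\theta)-\lambda aA_n,$$

where $A_n$ is the average action. The public then observes

$$y_n=A_n+\eta_n.$$

The shocks $\eta_n$ are i.i.d. copies of a variable $\eta$. The state, the signal errors and the shocks are independent.

**Assumption 1.** The density $p$ has finite variance and is continuous at Lebesgue-almost every point. The variables $\varepsilon$ and $\eta$ have mean zero and variances $\sigma^2,\omega^2\in(0,\infty)$.

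**Assumption 2.** One of the following holds.

- *Case A.* $\lambda=0$, and $u_a$ is continuously differentiable. The functions $-u_{aa}$ and $u_{a\theta}$ are Lipschitz and take values in $[1/K,K]$ for some $K\ge1$.
- *Case B.* $u(a,\theta)=\theta a-a^2/2$ and $\lambda>-1$.

Let $\alpha(\theta)$ maximize $u(\cdot,\theta)$, and let $\beta=\alpha'$. The function $\beta$ is Lipschitz and bounded between positive constants. In Case B, $\beta\equiv1$.

### 2.2 Equilibrium

**Actions.** An equilibrium is a sequence of square-integrable strategies $a_n(s)$, depending also on $H_n$, such that

$$A_n(\theta)=\int a_n(s)f(s-\theta)\,ds,\qquad \mathbb E\big[u_a(a_n(s),\theta)-\lambda A_n(\theta)\mid H_n,s\big]=0.$$

It exists and is unique up to null sets. In Case A this follows from strong concavity. In Case B, define $\Pi F=\mathbb E\big[\mathbb E[F(s)\mid H_n,\theta]\mid H_n,s\big]$ for square-integrable $F$. This operator is self-adjoint, fixes constants, and satisfies $0\le\Pi\le1$. Hence $\Pi_\lambda=(1+\lambda\Pi)^{-1}$ has spectrum between $1$ and $1/(1+\lambda)$, and $a_n=\Pi_\lambda\mathbb E[\theta\mid H_n,s]$.

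**Beliefs.** We write $\mathbb E_n$, $\operatorname{Var}_n$ and $\operatorname{Cov}_n$ for moments conditional on $H_n$. The *public belief* $\mu_n$ is the law of $\theta$ given $H_n$. It has mean $m_n$ and variance $v_n$. The public mean squared error is $V_n=\mathbb Ev_n$.

### 2.3 Examples

**Learning from prices.** In Case B with $\lambda>0$, let $\lambda y_n$ be the price of an input worth $\theta$, and let $a^2/2$ be an adjustment cost. This is the market of Vives (1993) with serially independent supply shocks. It makes no difference whether firms are new each period or keep one signal forever, provided that they do not observe profits.

**Prediction.** In Case B with $\lambda=0$, each agent reports her posterior mean, as in Vives (1997).

**Linear–normal case.** Suppose that the prior, signals and noise in the prediction example are normal. Then

$$\frac1{v_{n+1}}=\frac1{v_n}+\frac1{\omega^2}\Big(\frac{v_n}{v_n+\sigma^2}\Big)^2,\qquad\text{so}\qquad \frac1{v_n}\sim\Big(\frac{3n}{\sigma^4\omega^2}\Big)^{1/3}.$$

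## 3 Results

### 3.1 Preliminaries

The Fisher information of a random variable $X$ is

$$\mathcal I(X)=\sup\big\{(\mathbb E\varphi'(X))^2:\ \varphi\in C_c^\infty(\mathbb R),\ \mathbb E\varphi(X)^2=1\big\}.$$

It is finite if and only if $X$ has an absolutely continuous density $k$ with $\int k'^2/k<\infty$, and it then equals this integral (Huber, 1981, Theorem 4.2). We set $I=\mathcal I(\varepsilon)$ and $J=\mathcal I(\eta)$.

**Assumption 3.** The density $f$ is log-concave.

This is the monotone likelihood ratio property: a higher signal is good news under every prior (Milgrom, 1981). We impose no shape restriction on the prior or the noise.

### 3.2 Main results

Define

$$\tau(\theta)=\big(3JI^2\beta(\theta)^2\big)^{1/3}.$$

**Theorem 1.** *Suppose that Assumptions 1–3 hold.*

1. *If $I$ and $J$ are finite, then $\mathbb E\,\big|n^{1/3}v_n-1/\tau(\theta)\big|\to0$.*
2. *If $I$ and $J$ are finite, the public belief is asymptotically normal:*
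$$\mathbb E\,\Big\|\mu_n-\mathcal N\Big(m_n,\frac1{\tau(m_n)\,n^{1/3}}\Big)\Big\|_{TV}\to0.$$
3. *If $I$ or $J$ is infinite, then $V_n=o(n^{-1/3})$.*

The second result drops log-concavity.

**Theorem 2.** *In Case B, suppose that Assumption 1 holds and that $I$ and $J$ are finite. Then*

$$0<\liminf_n n^{1/3}V_n\le\limsup_n n^{1/3}V_n<\infty.$$

### 3.3 Proofs

Let $s$ be the signal of a representative agent in period $n$. Define

$$e_n=\theta-m_n,\qquad h_n=\mathbb E[e_n\mid H_n,s],\qquad R_n=\mathbb Eh_n^2,$$

$$b_n=\mathbb E_na_n(s),\qquad d_n=a_n(s)-b_n,\qquad D_n=A_n(\theta)-b_n=\mathbb E[d_n\mid H_n,\theta].$$

Thus $R_n$ measures how much private signals move expectations. We omit the index $n$ when it is clear. We write $X\lesssim Y$ if $X\le cY$ for a constant $c$ that does not depend on $n$, or on the parameters $\delta$ and $r$ used in the appendix. The symbol $\lesssim_\delta$ allows $c$ to depend on $\delta$.

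We control errors on average over time. For a real sequence $N$, let

$$\|N\|_*=\limsup_n\, n^{1/6}\Big(\sum_{k\ge n}N_k^2\Big)^{1/2},$$

and call $N$ *negligible* if $\|N\|_*=0$. Every $o(n^{-2/3})$ sequence is negligible. The triangle inequality holds for $\|\cdot\|_*$. The Cauchy–Schwarz inequality, applied on dyadic blocks for the second claim, gives

$$\big\|\sqrt{|NN'|}\big\|_*^2\le\|N\|_*\|N'\|_*,\qquad \limsup_n n^{-1/3}\sum_{k<n}|N_k|\lesssim\|N\|_*. \tag{1}$$

The theorems rest on three lemmas, which are proved in Appendix A.

**Lemma 1.** *Suppose that Assumptions 1 and 2 hold, together with Assumption 3 in Case A. Then $\mathbb Ed_n^2\lesssim R_n$ and $V_n-V_{n+1}\gtrsim R_n^2$. Moreover, $V_n=O(n^{-1/3})$ and $\|R\|_*<\infty$.*

To obtain the constant, we rescale the state so that learning is equally fast at all its values. Let $T'=\beta^{1/3}$ and $\beta_n=\beta(m_n)$, and define

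$$W_n=\mathbb E\operatorname{Var}_nT(\theta),\qquad \Delta_n=W_n-W_{n+1}\ge0,\qquad S_n=\mathbb E[\beta_n^{4/3}h_n^2].$$

Then $W_n\asymp V_n$ and $S_n\asymp R_n$.

**Lemma 2.** *Suppose that Assumptions 1–3 hold. Take $\varphi,\psi\in C_c^\infty$ with $\mathbb E\varphi(\varepsilon)^2=\mathbb E\psi(\eta)^2=1$, and suppose that $i=\mathbb E\varphi'(\varepsilon)$ and $j=\mathbb E\psi'(\eta)$ are positive. Then:*

- *(a) $S_n\ge i^2W_n^2-o(n^{-2/3})$.*
- *(b) $jS_n\le\sqrt{\Delta_n}+N_n$ for a negligible sequence $N$.*
- *(c) $\mathbb E[d_n^2/T'(\theta)^2]-S_n$ is negligible.*

The last lemma is a version of the van Trees inequality, together with its case of near equality. Call $B_k(\theta)\ge0$, which may depend on $H_k$, a *slope bound* if the following holds. On each open interval where $B_k$ is locally integrable, $A_k$ agrees almost everywhere with a locally absolutely continuous function satisfying $|A_k'|\le B_k$. When $I<\infty$,

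$$B_k(\theta)^2=I\int d_k(s)^2f(s-\theta)\,ds \tag{2}$$

defines a slope bound. Indeed, $\int|d_k(s)f'(s-\theta)|\,ds\le B_k(\theta)$ by Cauchy–Schwarz, so Fubini's theorem gives $A_k'(\theta)=-\int d_k(s)f'(s-\theta)\,ds$.

**Lemma 3.** *Suppose that Assumption 1 holds, $J<\infty$ and $W_n\to0$. Let $B_k$ be square-integrable slope bounds, and set*

$$\Phi_n=J\sum_{k<n}\mathbb E\big[B_k(\theta)^2/T'(\theta)^2\big].$$

*Then $\liminf W_n\Phi_n\ge1$. If $W_n\Phi_n\to1$, then the law of $T(\theta)$ given $H_n$ and the law $\mathcal N(\mathbb E_nT(\theta),W_n)$ have expected total variation distance tending to zero.*

**Proof of Theorem 1.**

*Step 1: Upper bound.* Let $\gamma=j^2i^4$. By Lemma 2(a) and (b), $\sqrt{\Delta_k}\ge\sqrt\gamma\,W_k^2-N_k$ for some negligible $N\ge0$. Hence $\Delta_k\ge\gamma W_k^4-2\sqrt\gamma\,W_k^2N_k$.

Suppose that $W_n\ge wn^{-1/3}$ for some $w>0$ and infinitely many $n$. For such $n$ and all $k<n$, convexity of $x^{-3}$ and $W_k\ge W_n$ give

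$$W_{k+1}^{-3}-W_k^{-3}\ge\frac{3\Delta_k}{W_k^4}\ge3\gamma-\frac{6\sqrt\gamma\,n^{2/3}}{w^2}N_k.$$

Summing and using (1) yields $n/w^3\ge3\gamma n-o(n)$. Thus $w\le(3\gamma)^{-1/3}$. Taking the supremum over $\varphi$ and $\psi$, we obtain

$$\limsup n^{1/3}W_n\le w^*:=(3JI^2)^{-1/3}. \tag{3}$$

If $I$ or $J$ is infinite, then $w^*=0$, which proves Part 3. From now on both are finite. Write $w_n=n^{1/3}W_n/w^*$.

*Step 2: Information in the record.* Summation by parts and (3) give

$$\sum_{k<n}(k+1)^{2/3}\Delta_k=\sum_{k<n}\big[(k+1)^{2/3}-k^{2/3}\big]W_k-n^{2/3}W_n\le w^*n^{1/3}\big(2-w_n+o(1)\big).$$

Since $\sum_{k<n}(k+1)^{-2/3}\le3n^{1/3}$, Cauchy–Schwarz implies

$$\sum_{k<n}\sqrt{\Delta_k}\le n^{1/3}\Big(\sqrt{3w^*(2-w_n)}+o(1)\Big).$$

Use the slope bounds (2). By Lemma 2(c) and (1), $\Phi_n=JI\sum_{k<n}S_k+o(n^{1/3})$. We now apply Lemma 2(b) and let $j\uparrow\sqrt J$. Because $3JI^2(w^*)^3=1$, the result is

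$$W_n\Phi_n\le w_n\sqrt{2-w_n}+o(1). \tag{4}$$

*Step 3: The bounds meet.* The function $w\sqrt{2-w}$ is strictly increasing on $[0,1]$ and equals one at $w=1$. We have $\limsup w_n\le1$ by (3), and $\liminf W_n\Phi_n\ge1$ by Lemma 3. Hence (4) forces $w_n\to1$ and $W_n\Phi_n\to1$. The second part of Lemma 3 therefore applies.

*Step 4: Return to the original scale.* Let $\hat\theta_n=T^{-1}(\mathbb E_nT(\theta))$. The derivative $T'$ is Lipschitz and bounded away from zero. By Scheffé's lemma, the image of $\mathcal N(T(x),W_n)$ under $T^{-1}$ approaches $\mathcal N(x,W_n/T'(x)^2)$ in total variation, uniformly in $x$. Taylor's theorem gives $|\hat\theta_n-m_n|\lesssim v_n$, and $\mathbb Ev_n=o(\sqrt{W_n})$. We may therefore replace $\hat\theta_n$ by $m_n$. Since $w^*/T'^2=1/\tau$, Part 2 follows.

Finally, let $Y_n=n^{1/3}\tau(m_n)v_n$. Lemma 6(i) in the appendix gives $\mathbb EY_n=w_n+o(1)\to1$. Variance is lower semicontinuous under weak convergence, so Part 2 implies $\mathbb E(1-Y_n)_+\to0$. Thus $\mathbb E|Y_n-1|\to0$. The function $1/\tau$ is bounded and Lipschitz, and $m_n\to\theta$ in mean square. Part 1 follows. ∎

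**Proof of Theorem 2.** The upper bound is in Lemma 1. In Case B we may take $T(\theta)=\theta$, so $W_n=V_n$. With the slope bounds (2), Lemma 1 and (1) give $\Phi_n\lesssim\sum_{k<n}R_k=O(n^{1/3})$. Lemma 3 gives the lower bound. ∎

## 4 Implications

The first implication is that the normal model is a worst case.

**Proposition 1.** *Under the conditions of Theorem 1, with $I$ and $J$ finite,*

$$\tau(\theta)\ge\Big(\frac{3\beta(\theta)^2}{\sigma^4\omega^2}\Big)^{1/3},$$

*with equality if and only if both $\varepsilon$ and $\eta$ are normal.*

*Proof.* By Cauchy–Schwarz, $1=-\int xf'(x)\,dx\le\sigma\sqrt I$, with equality exactly when $f$ is normal. The same argument applies to $\eta$. ∎

The difference can be large. A Laplace distribution has twice the Fisher information of a normal distribution with the same variance. With Laplace signals and noise, society asymptotically reaches a given precision in one eighth of the time. Signals account for a factor of four and noise for a factor of two. By contrast, neither the prior nor the externality $\lambda$ enters $\tau$.

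When Fisher information is infinite, the exponent itself can change.

**Proposition 2.** *In the prediction example, suppose that Assumption 1 holds, $J<\infty$, and $\varepsilon$ is uniform on $[-\frac12,\frac12]$. Then $V_n\asymp n^{-1/2}$.*

An agent whose signal falls near the edge of its predicted range learns which side of the public mean the state is likely to be on. Such agents become rare, but slowly enough to speed up learning.

## 5 Binary choices

We now let one agent act in each period, with only two actions available. The state lies in a compact interval $\Theta$. Agent $n$ observes $H_n$, a signal $s_n=\theta+\varepsilon_n$, and a private cost. Costs are i.i.d. with distribution function $\Gamma$, and are independent of everything else. The agent adopts, choosing $y_n=1$, if $\mathbb E[\theta\mid H_n,s_n]$ is at least her cost. Otherwise $y_n=0$. Choices are observed without error.

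**Theorem 3.** *Suppose that $p$ and $f$ satisfy Assumptions 1 and 3. Suppose also that, on $\Theta$, $0<\Gamma<1$ and $\Gamma'$ is positive and Lipschitz. If $I<\infty$, Parts 1 and 2 of Theorem 1 hold with*

$$\tau(\theta)=\left(\frac{3I^2\,\Gamma'(\theta)^2}{\Gamma(\theta)(1-\Gamma(\theta))}\right)^{1/3}.$$

*If $I=\infty$, then $V_n=o(n^{-1/3})$.*

Private costs play the role of observation noise. With standard logistic costs, $\tau=(3I^2\Gamma(1-\Gamma))^{1/3}$. Learning is then fastest in states where half the population would adopt under full information.

## 6 Discussion

**Log-concavity.** We use Assumption 3 to show that remote parts of the public belief stop affecting behavior. Without it, average actions need not be monotone in the state, and a remote state could resemble the true one. Theorem 2 shows that this cannot change the exponent in Case B. We have not determined whether it can change the constant.

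**Scope.** Our results concern a one-dimensional state and agents who do not internalize the information their actions produce. Convergence is in mean under the prior. We do not claim almost-sure convergence at each fixed state.

## 7 Related literature

**Slow learning.** The closest work is Vives (1993, 1997), from whom we take the model and the explanation for slow learning. Chamley (2004) and Vives (2008) give book-length treatments. Later work adds costly signals (Burguet and Vives, 2000), private observation of actions (Amador and Weill, 2012), summary statistics (Larson, 2011), and chains of noisy reports (Krishnamurthy and Rojas, 2024). These papers obtain their rates from linear–normal updating. In our model the public belief has, in general, no finite-dimensional sufficient statistic.

**Herding.** Hann-Caruthers, Martynov and Tamuz (2018) and Rosenberg and Vieille (2019) study the speed of sequential learning for general signals and two states. Harel et al. (2021), Huang, Strack and Tamuz (2024), and Rospuskova (2026) study exponential rates when agents act repeatedly. Goeree, Palfrey and Rogers (2006) show that diverse private values restore complete learning with discrete actions. Theorem 3 gives the exact speed in a model of that kind with a continuous state.

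**Information inequalities.** Lemma 3 builds on van Trees (1968) and Gill and Levit (1995). Gassiat and Stoltz (2024) develop the inequality under weak differentiability conditions. Its equality case and its connection with the logarithmic Sobolev inequality of Stam (1959) and Gross (1975) are known; see Raginsky and Sason (2012). Proving normality through Fisher information is familiar from Barron (1986) and Johnson and Barron (2004). Our contribution is to show that equilibrium behavior attains the bound, although the information in the record is endogenous and not known in advance.

## Appendix A. Proofs

Throughout, $\theta'$ is an independent copy of $\theta$ given $H_n$. For a Lipschitz function $G$, which may depend on $H_n$, write

$$\langle G\rangle=\mathbb E[G(\theta)\mid H_n,s]-\mathbb E_nG(\theta).$$

Thus $h=\langle\mathrm{id}\rangle$. We repeatedly use $\operatorname{Cov}(X,Y)=\frac12\mathbb E(X-X')(Y-Y')$, where $(X',Y')$ is an independent copy of $(X,Y)$. We also use the following consequence of Cauchy–Schwarz. If $G$ is nonrandom and $\xi$ is $H_{n+1}$-measurable, then

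$$\mathbb E\operatorname{Var}_nG-\mathbb E\operatorname{Var}_{n+1}G=\mathbb E(\mathbb E_{n+1}G-\mathbb E_nG)^2\ge\frac{\big(\mathbb E[(G-\mathbb E_nG)\xi]\big)^2}{\mathbb E\xi^2}. \tag{5}$$

### A.1 Monotonicity and Lemma 1

**Lemma 4.** *Suppose that Assumption 3 holds.*

- *(i) If $G$ is nondecreasing, then $\langle G\rangle$ is nondecreasing in $s$. If $|G'|\le G_1'$ almost everywhere, then $\mathbb E_n\langle G\rangle^2\le\mathbb E_n\langle G_1\rangle^2$.*
- *(ii) In Case A, for $s>s'$, the increment $d(s)-d(s')$ lies between $K^{-2}$ and $K^2$ times $h(s)-h(s')$.*

*Proof.* Log-concavity orders the posteriors given $s$ by likelihood ratio, and hence by first-order stochastic dominance. This gives the first claim. Applying it to $G_1\pm G$ bounds the increments of $\langle G\rangle$ by those of $\langle G_1\rangle$, which gives the second.

For (ii), let $F_s(a)=\mathbb E[u_a(a,\theta)\mid H_n,s]$. By (i), $F_s(a)-F_{s'}(a)$ lies between $K^{-1}$ and $K$ times $h(s)-h(s')$. Also, $-F_s'\in[1/K,K]$. Comparing the roots of $F_s$ and $F_{s'}$ proves the claim. ∎

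**Proof of Lemma 1.** We have $\mathbb E[hd]\gtrsim R$ and $\mathbb ED^2\le\mathbb Ed^2\lesssim R\le V_0$. These follow from Lemma 4(ii) in Case A, and from $d=\Pi_\lambda h$ in Case B. Apply (5) with $G=\mathrm{id}$ and $\xi=y_n-b_n=D+\eta_n$. Since $\mathbb E[e\xi]=\mathbb E[hd]$, we obtain $V_n-V_{n+1}\gtrsim R_n^2$.

Next,

$$V_n=\mathbb E[e(s-m)]=\mathbb E[h(s-m)]\le\sqrt{R_n(V_0+\sigma^2)}.$$

Hence $V_n-V_{n+1}\gtrsim V_n^4$, so $V_{n+1}^{-3}-V_n^{-3}\gtrsim1$ as long as $V_{n+1}>0$. This gives $V_n=O(n^{-1/3})$. Finally, $\sum_{k\ge n}R_k^2\lesssim V_n$. ∎

### A.2 Remote states

Assumptions 1–3 are in force in this subsection and the next. For $\delta>0$, let

$$\Lambda^\delta_n=\mathbb E\big[(|e_n|-\delta)_+\mid H_n,s\big].$$

**Lemma 5.** *For every $\delta>0$:*

- *(i) $\mathbb E(|e_n|-\delta)_+^2=o(n^{-1/3})$.*
- *(ii) $\mathbb E(\Lambda_n^\delta)^2$ is negligible.*

*In Case B, $\mathbb E(d_n-h_n)^2$ is also negligible.*

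*Proof.* We track the risk under a loss that is flat near zero. For $r\in(0,1)$, define $\ell$ by $\ell(0)=\ell'(0)=0$ and $\ell''(t)=\min(|t|/r,1)$. Then

$$\tfrac12(|t|-r)_+^2\le\ell(t)\le\min\{t^2/2,\ t\ell'(t)\},\qquad |t-\ell'(t)|\le r/2.$$

Let $c_n$ minimize $\mathbb E_n\ell(\theta-c)$ over $c$, and put $t=\theta-c_n$. Thus $\mathbb E_n\ell'(t)=0$. Define

$$L_n=\mathbb E\ell(t),\qquad z=\mathbb E[\ell'(t)\mid H_n,s],\qquad Z_n=\mathbb Ez^2,\qquad C_n=\mathbb E[zd]=\mathbb E[\ell'(t)D].$$

The sequence $L_n$ is nonincreasing, and $L_n\le V_n/2$. Hence $t\to0$ in probability. Lemmas 4 and 1 give $Z_n\le R_n$ and $|C_n|\lesssim R_n\to0$.

*Step 1: $C$ is negligible for each $r$.* Fix $M>0$. Let $\nu=MC_n$ and $\xi=D+\eta_n$. The estimate $c_n+\nu\xi$ is $H_{n+1}$-measurable, so Taylor's theorem gives

$$L_{n+1}\le L_n-\nu C_n+\frac{\nu^2}2\,\mathbb E\Big[\xi^2\min\Big(\frac{|t|+|\nu\xi|}r,1\Big)\Big].$$

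The minimum tends to zero in probability. Also, $\mathbb ED^2\to0$ and the $\eta_n^2$ are uniformly integrable. The last expectation therefore tends to zero. For large $n$ we obtain $L_n-L_{n+1}\ge MC_n^2/2$, and so $\sum_{k\ge n}C_k^2\le V_n/M$. Since $M$ is arbitrary, $\|C\|_*=0$.

*Step 2: $\|Z\|_*\to0$ as $r\to0$.* Let $h^\circ=h-z$. By Lemma 4(i), both $z$ and $h^\circ$ are nondecreasing in $s$, and $\mathbb E(h^\circ)^2\le R$. Thus $0\le\mathbb E[zh^\circ]\le R$. In Case A, Lemma 4(ii) gives $C\ge K^{-2}\mathbb E[zh]\ge K^{-2}Z$, so $Z$ is negligible.

In Case B, let $X(\theta)=\mathbb E[h^\circ\mid H_n,\theta]$. The range of $h^\circ$ has length at most $r$. Hence $X$ is nondecreasing, and its range also has length at most $r$. Define

$$\mathfrak h(r)=\sup_{|x|\le\sqrt r}\int\big(\sqrt{f(s-x)}-\sqrt{f(s)}\big)^2ds.$$

This tends to zero with $r$, because translation is continuous in $L^2$. If $|\theta-\theta'|\le\sqrt r$, Cauchy–Schwarz gives

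$$(X(\theta)-X(\theta'))^2\le2\mathfrak h(r)\int h^\circ(s)^2\big(f(s-\theta)+f(s-\theta')\big)\,ds.$$

Otherwise $|\ell'(t)-\ell'(t')|\ge\sqrt r-r$, where $t'=\theta'-c_n$, and so

$$(X(\theta)-X(\theta'))^2\le\frac r{\sqrt r-r}\big(\ell'(t)-\ell'(t')\big)\big(X(\theta)-X(\theta')\big).$$

Both right-hand sides are nonnegative, and $\mathbb E[\ell'(t)X]=\mathbb E[zh^\circ]\le R$. Taking expectations yields

$$\mathbb E(\Pi h^\circ)^2\le\mathbb EX^2\le\chi(r)^2R,\qquad \chi(r)^2:=2\mathfrak h(r)+\frac r{\sqrt r-r}\to0.$$

Now $d=\Pi_\lambda z+h^\circ-\lambda\Pi_\lambda\Pi h^\circ$. Multiply by $z$ and take expectations. Since $\mathbb E[z\Pi_\lambda z]\gtrsim Z$ and $\mathbb E[zh^\circ]\ge0$, we get $Z\lesssim|C|+\chi(r)R$. Step 1 then gives $\|Z\|_*\lesssim\chi(r)\|R\|_*\to0$.

Moreover, $d-h=-\lambda\Pi_\lambda\Pi(z+h^\circ)$, so $\mathbb E(d-h)^2\lesssim Z+\chi(r)^2R$. The left-hand side does not depend on $r$. Letting $r\to0$ proves the last claim of the lemma.

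*Step 3: Parts (i) and (ii).* Take $r\le\delta$. Let $G=(|t|-\delta)_+$ and $q=\mathbb E_n[t^2\mathbf 1_{|t|>\delta}]$. Since $|G'|\le\ell''(t)$, Lemma 4(i) gives $\mathbb E\langle G\rangle^2\le Z$. Also,

$$q/2\le\mathbb E_n[t\ell'(t)]=\mathbb E_n[z(s-m)]\le(\mathbb E_nz^2)^{1/2}(v_n+\sigma^2)^{1/2}. \tag{6}$$

We have $v_n\le\delta^2+q$ and $\mathbb E_nG\le\min(q/\delta,\sqrt q)$. Together with (6), these imply $(\mathbb E_nG)^2\lesssim_\delta\mathbb E_nz^2$. Next, $|e|\le|t|+\mathbb E_n|t|$ gives

$$(|e|-2\delta)_+\le G+\mathbb E_nG.$$

Therefore $\mathbb E(\Lambda^{2\delta})^2\lesssim_\delta Z$. Letting $r\to0$ proves (ii).

The same display gives $\mathbb E(|e|-2\delta)_+^2\le4\mathbb EG^2\le8L_n$. The equality in (6) and $\ell(t)\le t\ell'(t)$ give $L_n^2\lesssim Z_n$. Since $L$ is nonincreasing, $nL_{2n}^4\lesssim\sum_{k\ge n}Z_k^2$. Hence $\limsup n^{1/3}L_n\lesssim\|Z\|_*^{1/2}$. Letting $r\to0$ proves (i). ∎

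### A.3 Linearization and Lemma 2

Call $G$, which may depend on $H_n$, *regular* if $G'$ is bounded and Lipschitz with nonrandom constants independent of $n$. Let

$$\iota=\min\big\{1,\ \mathbb E[|e|\mid H_n,s]+\mathbb E_n|e|\big\}.$$

Below, $\delta\in(0,1)$ is arbitrary and $\Lambda=\Lambda^\delta$. By (1) and Lemma 5, a sequence is negligible if for every $\delta$ it is

$$\lesssim\ \delta R+\sqrt{R\,\mathbb E\Lambda^2}+\mathbb E\Lambda^2. \tag{7}$$

**Lemma 6.** *Let $G$, $G_1$ and $G_2$ be regular.*

- *(i) $\mathbb E\big|\operatorname{Cov}_n(G_1,G_2)-G_1'(m_n)G_2'(m_n)v_n\big|=o(n^{-1/3})$.*
- *(ii) $\mathbb E(\langle G\rangle-G'(m_n)h)^2$ is negligible.*
- *(iii) $\mathbb E(d-\beta_nh)^2$ and $\mathbb E[d^2\iota]$ are negligible.*

*Proof.* (i) First-order Taylor remainders at $m_n$ are $\lesssim\min(e^2,|e|)$. The error is therefore

$$\lesssim\mathbb E[e^2\min(|e|,1)]\le2\delta V_n+4\mathbb E(|e|-\delta)_+^2.$$

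Apply Lemma 5(i) and let $\delta\to0$.

(ii) The Taylor remainder of $G$ has derivative $\lesssim\min(|e|,1)$ in absolute value. Split it into two parts. The first equals the remainder on $[m_n-\delta,m_n+\delta]$ and is constant on either side. It has Lipschitz constant $\lesssim\delta$, so it contributes $\lesssim\delta^2R$ by Lemma 4(i). The second is $\lesssim(|e|-\delta)_+$ in absolute value, so it contributes $\lesssim\mathbb E\Lambda^2$. Now use (7).

(iii) We have $\iota\le2\delta+\min(1,\Lambda+\mathbb E_n\Lambda)$ and $|h|\le1+\Lambda$. Hence

$$h^2\iota\le2\delta h^2+|h|(2\Lambda+\mathbb E_n\Lambda),$$

and $\mathbb E[h^2\iota]$ is negligible by (7). It remains to treat $\mathbb E(d-\beta_nh)^2$, since the claim about $\mathbb E[d^2\iota]$ then follows. Lemma 5 covers Case B.

In Case A, let $a^\circ$ be the optimal action under the public belief alone. Put $G=u_a(a^\circ,\cdot)$, which is regular and satisfies $\mathbb E_nG=0$. The first-order condition gives $a_n-a^\circ=\langle G\rangle/U$, where

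$$U=-\mathbb E\Big[\int_0^1u_{aa}\big(a^\circ+x(a_n-a^\circ),\theta\big)\,dx\ \Big|\ H_n,s\Big]\in[1/K,K].$$

Since $|u_a(\alpha(m_n),\theta)|\le K|e|$, we have

$$|a_n-\alpha(m_n)|\le K^2\,\mathbb E[|e|\mid H_n,s],\qquad |a^\circ-\alpha(m_n)|\le K^2\,\mathbb E_n|e|.$$

Thus $U$ and $G'(m_n)$ differ by $\lesssim\iota$ from the values of $-u_{aa}$ and $u_{a\theta}$ at $(\alpha(m_n),m_n)$. The ratio of the latter value to the former is $\beta_n$. It follows that

$$|a_n-a^\circ-\beta_nh|\lesssim|\langle G\rangle-G'(m_n)h|+|h|\iota.$$

The right-hand side has negligible second moment. Subtracting the conditional mean of $a_n-a^\circ-\beta_nh$ produces $d-\beta_nh$ and can only lower that moment. ∎

**Proof of Lemma 2.** (a) The function $G(\theta)=\int\varphi(\theta-m_n+x)f(x)\,dx$ is regular, with $G'(m_n)=i$. Applying Lemma 6(i) twice,

$$\mathbb E[\beta_n^{2/3}h\,\varphi(s-m_n)]=\mathbb E[\beta_n^{2/3}\operatorname{Cov}_n(\theta,G)]=iW_n+o(n^{-1/3}).$$

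Since $\mathbb E\varphi(s-m_n)^2\to1$, the left-hand side is at most $(1+o(1))\sqrt{S_n}$. The claim follows from $W_n=O(n^{-1/3})$.

(b) Let $\tilde T=T(\theta)-\mathbb E_nT(\theta)$ and $\rho(x)=\mathbb E\psi(x+\eta)-\mathbb E\psi(\eta)-jx$. Then $|\rho(x)|\lesssim\min(x^2,|x|)$, and

$$\mathbb E[\tilde T\,\psi(y_n-b_n)]=j\,\mathbb E[\langle T\rangle d]+\mathbb E[\tilde T\rho(D)].$$

By Lemma 6(ii)–(iii) and (1), $\mathbb E[\langle T\rangle d]-S_n$ is negligible. For the last term, use

$$|\tilde T|\lesssim\delta+(|e|-\delta)_++\mathbb E_n\Lambda,\qquad |D|\le\mathbb E[|d|\mid H_n,\theta].$$

These give $|\mathbb E[\tilde T\rho(D)]|\lesssim\delta\,\mathbb ED^2+\mathbb E[(\Lambda+\mathbb E_n\Lambda)|d|]$, which is negligible by (7). Finally, $\mathbb E\psi(y_n-b_n)^2\to1$, and any $o(S_n)$ sequence is negligible. Applying (5) with $G=T$ and $\xi=\psi(y_n-b_n)$ proves (b).

(c) We have $|T'(\theta)^{-2}-\beta_n^{-2/3}|\lesssim\min(|e|,1)$. The expectation of this minimum given $(H_n,s)$ is at most $\iota$. Now apply Lemma 6(iii) and (1). ∎

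### A.4 Proof of Lemma 3

Let $x=T(\theta)$, and let $\tilde p$ be its density. Fix $\kappa\in(0,1)$. Since $\tilde p$ is almost everywhere continuous, $\sqrt{\tilde p}$ is almost everywhere an increasing limit of nonnegative Lipschitz functions with compact support. We can therefore choose such a function $\zeta$ with $\int\zeta^2=1$ and $(1-\kappa)\zeta^2\le\tilde p$ almost everywhere.

Let $\mathbb Q$ be the law of the process when $x$ has density $\zeta^2$ and the functions $A_k$ are held fixed. Then $(1-\kappa)\mathbb Q\le\mathbb P$. With $g$ the density of $\eta$, the square root of the $\mathbb Q$-density of $(x,H_k)$ satisfies

$$\pi_0=\zeta,\qquad \pi_{k+1}=\pi_k\sqrt{g\big(y_k-A_k(T^{-1}x)\big)}.$$

We claim that $\pi_n$ has a weak derivative in $x$, with

$$4\iint(\partial_x\pi_n)^2\le4\int\zeta'^2+\frac{\Phi_n}{1-\kappa}. \tag{8}$$

Suppose that this holds at $k$. For almost every $H_k$, the function $\pi_k(\cdot,H_k)$ has an absolutely continuous version, and $\int\pi_k^2B_k^2\,dx<\infty$. Hence $B_k$ is locally integrable on the open set $O=\{\pi_k>0\}$.

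The map $w\mapsto\sqrt{g(\cdot-w)}$ is a $C^1$ curve on the unit sphere of $L^2(\mathbb R)$, with speed $\sqrt J/2$. So the $L^2$-valued map $x\mapsto\pi_{k+1}(x,H_k,\cdot)$ has a continuous version that vanishes off $O$ and is locally absolutely continuous on $O$. Its squared speed there is at most

$$(\partial_x\pi_k)^2+\frac J4\,\pi_k^2\,\frac{B_k^2}{T'^2}.$$

There is no cross term, because the curve stays on the sphere. This bound is integrable, so the map is absolutely continuous on all of $\mathbb R$. Integrating and using $(1-\kappa)\mathbb Q\le\mathbb P$ proves (8) at $k+1$.

Let $M_n=\mathbb E_nT(\theta)$, computed under $\mathbb P$. For $\nu>0$, define

$$\mathcal D_n=\iint\Big(2\sqrt\nu\,\partial_x\pi_n+\frac{x-M_n}{\sqrt\nu}\,\pi_n\Big)^2.$$

On expanding the square, the cross term equals $2\iint(x-M_n)\,\partial_x(\pi_n^2)=-2$. By (8),

$$0\le\mathcal D_n\le\nu\Big(4\int\zeta'^2+\frac{\Phi_n}{1-\kappa}\Big)-2+\frac{W_n}{(1-\kappa)\nu}.$$

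Letting $\nu\downarrow0$ shows that $W_n>0$. Taking $\nu=W_n$ gives

$$0\le\mathcal D_n\le\frac{W_n\Phi_n+1}{1-\kappa}-2+o(1). \tag{9}$$

Since $\kappa$ is arbitrary, $\liminf W_n\Phi_n\ge1$.

For the second claim, we use the Gaussian logarithmic Sobolev inequality (Gross, 1975). If a density $k$ has $(\sqrt k)'\in L^2$, then

$$\mathrm{KL}\big(k\,\|\,\mathcal N(M,\nu)\big)\le\frac12\int\Big(2\sqrt\nu\,(\sqrt k)'+\frac{x-M}{\sqrt\nu}\sqrt k\Big)^2dx.$$

Apply it to the $\mathbb Q$-posterior of $x$ and average over histories. By Pinsker's inequality, the expected total variation distance from $\mathcal N(M_n,W_n)$ under $\mathbb Q$ is at most $\sqrt{\mathcal D_n}/2$. Since $\|\mathbb P-\mathbb Q\|_{TV}\le\kappa$, the corresponding distance under $\mathbb P$ is at most $2\kappa+\sqrt{\mathcal D_n}/2$. If $W_n\Phi_n\to1$, then (9) gives $\limsup\mathcal D_n\le2\kappa/(1-\kappa)$. Letting $\kappa\to0$ completes the proof. ∎

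### A.5 Remaining proofs

**Proof of Proposition 2.** Let $\varphi(x)=x\mathbf 1_{|x|>1/2}$. The function $e\mapsto\int\varphi(e+x)f(x)\,dx$ is odd. It equals $(e+e^2)/2$ on $[0,1]$ and $e$ on $[1,\infty)$. Hence $\mathbb E[h\varphi(s-m)]\ge V_n/2$. Also,

$$\mathbb E\varphi(s-m)^2\lesssim\mathbb E(|e|+e^2)\lesssim\sqrt{V_n}.$$

By Cauchy–Schwarz, $R_n\gtrsim V_n^{3/2}$. Lemma 1 gives $V_n-V_{n+1}\gtrsim V_n^3$, so $V_n=O(n^{-1/2})$.

For the lower bound, note that $a_k(s)=\mathbb E_k[\theta\mid|\theta-s|\le\frac12]$. Set $a_k(s)=s$ where this is undefined. Then $A_k$ is locally Lipschitz, with $A_k'(x)=a_k(x+\frac12)-a_k(x-\frac12)$ almost everywhere. Since $\mu_k$ has a density, for $\mu_k$-almost every $x$ we have

$$0\le A_k'(x)\le\mathbb E_k[e_k\mid\theta\ge x]-\mathbb E_k[e_k\mid\theta\le x].$$

Hardy's inequality states that $\int_0^1(w^{-1}\int_0^wF)^2dw\le4\int_0^1F^2$. Apply it to the quantile function of $e_k$, from each end of $[0,1]$. This gives $\mathbb E_kA_k'(\theta)^2\le16v_k$. With $B_k=|A_k'|$, we get $\Phi_n\lesssim\sum_{k<n}V_k=O(n^{1/2})$. Lemma 3 yields $V_n\gtrsim n^{-1/2}$. ∎

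**Proof of Theorem 3.** Let $s$ be a fresh signal, independent of all choices given $\theta$. Put $a_n(s)=\Gamma(m_n+h_n(s))$, with $h_n(s)=0$ at signals of zero predictive density. Then

$$A_n(\theta)=\int a_n(s)f(s-\theta)\,ds=\mathbb P(y_n=1\mid H_n,\theta).$$

Thus $y_n=A_n(\theta)+\eta_n$, where $\eta_n$ is bounded and has mean zero given $(H_n,\theta)$. Let $\varsigma=\sqrt{\Gamma(1-\Gamma)}$ and $\beta=\Gamma'/\varsigma$ on $\Theta$, and extend $\beta$ by constants outside $\Theta$. Define $T$, $W_n$ and $S_n$ as before.

Lemma 4(ii) holds for some $K$, because $\Gamma'$ is bounded between positive constants. The Case A proofs of Lemmas 1, 5 and 6(i)–(ii) use only two properties of the noise: conditional mean zero and uniformly integrable squares. These lemmas therefore hold, as does Lemma 2(a). Since $\Theta$ is bounded,

$$|a_n-\Gamma(m_n)-\Gamma'(m_n)h|\lesssim h^2\lesssim|h|\iota.$$

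Hence Lemma 6(iii) holds with $\tilde d=d/\varsigma(m_n)$ in place of $d$.

Apply (5) with $\xi=(y_n-b_n)/\varsigma(m_n)$. We have $|b_n-\Gamma(m_n)|\lesssim\mathbb E_n|e|$, so

$$\mathbb E\xi^2=\mathbb E\big[b_n(1-b_n)/\varsigma(m_n)^2\big]\to1.$$

Also, $\mathbb E[\tilde T\xi]=\mathbb E[\langle T\rangle\tilde d]$ differs from $S_n$ by a negligible sequence. Thus Lemma 2(b) holds with $j=1$. Step 1 of the proof of Theorem 1 now gives (3) with $J=1$, which settles the case $I=\infty$.

Suppose that $I<\infty$. In the proof of Lemma 3, replace the curve $w\mapsto\sqrt{g(\cdot-w)}$ by $w\mapsto(\sqrt w,\sqrt{1-w})$. This curve lies on the unit circle and has squared speed $1/(4w(1-w))$. The function $A_k$ takes values in the compact interval $\Gamma(\Theta)\subset(0,1)$. Lemma 3 therefore holds with

$$\Phi_n=I\sum_{k<n}\mathbb E\left[\frac{d_k^2}{T'(\theta)^2A_k(\theta)(1-A_k(\theta))}\right].$$

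The function $A_k$ has Lipschitz constant at most $\int|f'|\le\sqrt I$. It follows that $|A_k(\theta)-\Gamma(m_k)|\lesssim|e_k|+\mathbb E_k|e_k|$. The weight on $d_k^2$ thus differs from $\beta_k^{-2/3}\varsigma(m_k)^{-2}$ by a quantity whose absolute value has expectation $\lesssim\iota$ given $(H_k,s)$. Lemma 6(iii) and (1) give

$$\Phi_n=I\sum_{k<n}S_k+o(n^{1/3}).$$

Steps 2–4 of the proof of Theorem 1 now apply with $J=1$. ∎
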